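\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ovl}{\overline}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}\LARGE
A K\"UNNETH FORMULA FOR THE\\ COHOMOLOGY OF TENSOR PRODUCTS WITH\\
TYPE II$_1$ VON NEUMANN ALGEBRAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a type II$_1$ factor and $B$ a unital $C^*$-algebra, both acting
on separable Hilbert spaces. We prove that
$H^n(B\otimes_{\min}M,B\otimes_{\min}M)\cong H^n_{cb}(B,B)$ for all $n\ge1$,
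provided that $B$ has the completely bounded approximation property or $M$
has property $\Gamma$. These groups are zero when $B$ is separable and
simple, or is a von Neumann algebra. We also answer a question of Pop and
Smith on automatic complete boundedness.
\end{abstract}

\section{Introduction}\label{sec1}

Kadison and Ringrose conjectured that the bounded Hochschild cohomology
groups $H^n(M,M)$ of a von Neumann algebra vanish for $n\ge1$, and proved
this for hyperfinite algebras \cite{KR}. Christensen and Sinclair established
the completely bounded version (see \cite{SS}), and this led to the case of
factors with property $\Gamma$ \cite{CPSS}. Pop and Smith \cite{PS} used the
commutation of two type II$_1$ algebras to show that the second cohomology of
their von Neumann tensor product is zero. The whole conjecture has now been
proved in \cite{O}, by means of a Liouville theorem for a random walk on the
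unitary group.

In these arguments a primitive is found as an ultraweak limit of averages, so
the coefficients must form a dual space. For a $C^*$-algebra acting on itself,
such a limit has no evident reason to stay in the algebra. There are
classical results in degree one. Derivations are inner on simple unital
$C^*$-algebras \cite{Sa}, and Akemann and Johnson \cite{AJ} proved the same for
the $C^*$-tensor product of a von Neumann algebra with an abelian
$C^*$-algebra. Here we treat $C^*$-tensor products in all degrees. For
separably acting algebras, with $M$ of type II$_1$ and $Z$ its center, we show
that
\begin{equation}\label{eq1.1}
H^n(B\otimes_{\min}M,B\otimes_{\min}M)\cong H^n_{cb}(B,B\otimes_{\min}Z),
\qquad n\ge1,
\end{equation}
whenever $B$ has the completely bounded approximation property (CBAP) or $M$
has property $\Gamma$. The cochains on the left are only assumed to be
bounded. Neither hypothesis is needed if the coefficients on the left are
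enlarged to the Fubini product.

For $B=\bb C$, \eqref{eq1.1} is the Kadison--Ringrose conjecture for $M$. It
also gives vanishing in every degree for $B\otimes_{\min}M$ when $B$ is
separable, simple, unital and nuclear and $M$ is any type II$_1$ factor, for
$C^*_r(\bb F_2)\otimes_{\min}L(\bb F_2)$, and for $N\otimes_{\min}M$ when $N$
is a von Neumann algebra and $M$ is a factor with property $\Gamma$. We use
the Liouville theorem of \cite{O}, so we do not obtain an independent proof of
the conjecture. Two natural cases are not settled here: $N\otimes_{\min}M$ for
two type II$_1$ factors without $\Gamma$, and simple $C^*$-algebras with no
von Neumann tensor factor.

Section \ref{sec2} fixes notation and constructs an averaging map from the
theorem of \cite{O}. The main new step is in Section \ref{sec3}, where we show
that the average of a bounded map is controlled by a single one of its values,
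and so remains in the norm closed tensor product. This is a gliding hump
argument, in the tradition of \cite{JP,AJ}. Section \ref{sec4} proves
\eqref{eq1.1} by carrying out the normalization procedure of \cite{KR} over the
possibly nonamenable algebra $M$; as in \cite{PS}, commutation of the two
tensor factors is essential. The vanishing theorems are deduced in Section
\ref{sec5}. Finally, it was asked in \cite{PS} whether normality and
hyperfiniteness can be removed from Lemma 2.1 of that paper. Section
\ref{sec6} shows that normality cannot, and that for factors the exact
replacement for hyperfiniteness is property $\Gamma$.

\section{Preliminaries and notation}\label{sec2}

For a Banach algebra $A$ and a Banach $A$-bimodule $X$, an $n$-cochain is a
bounded $n$-linear map $\phi\colon A^n\to X$, and a $0$-cochain is an element
of $X$. The groups $H^n(A,X)$ are defined by the coboundary
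\begin{align*}
\partial\phi(a_0,\dots,a_n)={}&a_0\phi(a_1,\dots,a_n)
+\sum_{i=1}^n(-1)^i\phi(a_0,\dots,a_{i-1}a_i,\dots,a_n)\\
&+(-1)^{n+1}\phi(a_0,\dots,a_{n-1})a_n .
\end{align*}
For operator algebras and modules, $H^n_{cb}(A,X)$ is defined by the cochains
whose amplifications to $d\times d$ matrices, formed by the rule of matrix
multiplication, are bounded uniformly in $d$. We refer to \cite{SS} for
background.

Throughout, $M$ is a type II$_1$ von Neumann algebra with separable predual,
center $Z$ and faithful normal tracial state $\tau$, acting on $H=L^2(M,\tau)$.
We fix a separable Hilbert space $K$, put $W=B(K)\ovl\otimes M$, and regard
$B(K)$ and $M$ as commuting subalgebras of $W$. For spaces of operators,
$\otimes$ denotes the norm closed spatial tensor product. The Fubini product of
a norm closed subspace $E\subseteq B(K)$ with $M$ is
\[
E\otimes_FM=(E\otimes B(H))\cap W.
\]
The space $E$ has the CBAP if its identity map is a point-norm limit of finite
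rank maps with uniformly bounded cb-norms. Nuclear $C^*$-algebras have this
property, as does $C^*_r(\bb F_2)$ \cite{DH}.

\begin{lem}\label{lem2.1}
{\rm(i)} If $E$ has the CBAP, then $E\otimes_FM=E\otimes M$.

{\rm(ii)} The elements of $E\otimes_FM$ which commute with $M$ are those of
$E\otimes Z$.
\end{lem}

\begin{proof}
Let $w\in E\otimes_FM$. The map $\omega\mapsto(\omega\otimes\id)(w)$ is
weak$^*$-to-norm continuous on the unit ball of $B(K)^*$ and takes normal
functionals into $M$, so all its values lie in $M$. Thus
$(\theta\otimes\id)(w)\in E\otimes M$ for each bounded finite rank map $\theta$
on $E$. Under the CBAP these elements approximate $w$ in norm, proving (i).

If $w$ commutes with $M$, then its normal slices lie in $Z$. For a conditional
expectation $\bb E\colon B(H)\to Z$, the element
$(\id\otimes\bb E)(w)\in E\otimes Z$ has the same normal slices, and so equals
$w$.
\end{proof}

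We say that $M$ has property $\Gamma$ if, for each $d\ge2$, there are
projections $p_k\in M$ of trace $1/d$ which converge ultraweakly to $d^{-1}I$
and satisfy $\|[p_k,m]\|_2\to0$ for all $m\in M$. For factors this is the usual
property \cite{D}. By taking slices, we see that
\begin{equation}\label{eq2.1}
p_kwp_k\to d^{-1}w\ \text{ultraweakly},\qquad
\|p_k\xi\|^2\to d^{-1}\|\xi\|^2,
\end{equation}
for $w\in W$ and for each vector $\xi$ in a normal representation of $M$.

The following result is stated in \cite{O} with left and right interchanged.
The two forms are equivalent, by passing to $x\mapsto T(x^*)^*$.

\begin{thm}[{\cite[\S\S2--3]{O}}]\label{thm2.2}
There is a symmetric, countably supported probability measure $\mu$ on the
unitary group of $M$ with the following property. If a bounded linear map
$T\colon M\to M$ is $\|\cdot\|_2$-continuous on bounded sets and satisfies
$T(x)=\int u^*T(ux)\,d\mu(u)$ for all $x\in M$, then $T(x)=xT(I)$.
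\end{thm}

Let $z\in M^{**}$ be the central projection supporting the normal functionals,
and fix a net $(e_\lambda)$ of contractions in $M$ converging weak$^*$ to $z$.
The normal part of a bounded linear map $T\colon M\to W$ is the ultraweak limit
\[
T^\circ(x)=\lim_\lambda T(xe_\lambda).
\]
Put $\nu_k=k^{-1}\sum_{j=1}^k\mu^{*j}$, fix a free ultrafilter $\cl U$ on
$\bb N$, and define the ultraweak limit
\begin{equation}\label{eq2.2}
\rho(T)=\lim_{k\to\cl U}\int u^*T^\circ(u)\,d\nu_k(u)\in W.
\end{equation}

\begin{lem}\label{lem2.3}
The map $\rho$ is linear and contractive, and for $m\in M$ and $w\in W$,
\begin{equation}\label{eq2.3}
\rho(T(\,\cdot\,m))=m\rho(T),\qquad \rho(T(\cdot)w)=\rho(T)w,\qquad
\rho(x\mapsto xw)=w.
\end{equation}
\end{lem}

\begin{proof}
Only the first identity needs an argument. The normal part of $T(\,\cdot\,m)$
is $T^\circ(\,\cdot\,m)$, so by taking slices we may assume that $T$ is a normal
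map into $M$. It is then $\|\cdot\|_2$-continuous on bounded sets
\cite[Corollary III.10]{A}. The maps $x\mapsto\int u^*T(ux)\,d\nu_k(u)$ share
its modulus of continuity, and so does their ultraweak limit
$S(x)=\rho(T(\,\cdot\,x))$. Since $\|\nu_k*\mu-\nu_k\|\to0$, we have
$S(x)=\int u^*S(ux)\,d\mu(u)$. Theorem \ref{thm2.2} gives $S(m)=mS(I)$.
\end{proof}

\section{The range of the averaging map}\label{sec3}

We handle two cases together. In the first, $M$ is arbitrary and $Y=B(H)$. In
the second, $M$ has property $\Gamma$ and $Y=M$. In either case we write
\[
V=B(K)\ovl\otimes Y,\qquad X=(E\otimes Y)\cap W,
\]
so that $X$ is $E\otimes_FM$ in the first case and $E\otimes M$ in the second.
For $\psi\in V_*$ and $e\in B(K)$, define $\psi^e\in Y_*$ by
$\psi^e(y)=\psi(e\otimes y)$. We begin by moving functionals onto small
projections of $M$.

\begin{lem}\label{lem3.1}
There is a countable norm dense set $\cl D\subseteq V_*$ with the following
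property. Given $\psi\in\cl D$, $t\in W$ and $\delta>0$, there exist
$\chi\in V_*$ and a projection $q\in M$ such that $\tau(q)<\delta$,
$\chi=\chi(q\,\cdot\,)$, $|\chi(t)-\psi(t)|<\delta$, and
\begin{equation}\label{eq3.1}
\|\chi\|\le\|\psi\|+\delta,\qquad
\|\chi^e\|\le\|\psi^e\|+\delta\|e\|,\quad e\in B(K).
\end{equation}
\end{lem}

\begin{proof}
Since $V_*$ is separable, it suffices to find a dense set of such functionals.

Let $Y=B(H)$. As $H$ has an orthonormal basis in $M$, we may suppose that
\[
\psi(w)=\psi_0\big((I\otimes v)^*w(I\otimes v)\big),
\]
where the isometry $v\colon\bb C^r\to H$ takes the standard basis to
$\xi_1,\dots,\xi_r\in M$, and $\psi_0([w_{ab}])=\sum\omega_{ab}(w_{ab})$ with
$\omega_{ab}\in B(K)_*$. Putting $t_{ab}=(\omega_{ab}\otimes\id)(t)\in M$, we
have $\psi(t)=\sum\tau(\xi_a^*t_{ab}\xi_b)$. Fix $0<s<\min\{1,\delta/r\}$.
Lyapunov's convexity theorem, applied in a diffuse abelian subalgebra of $M$,
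gives a projection $p$ such that $\tau(pm)=s\tau(m)$ whenever $m$ is one of
$I$, $\xi_a^*\xi_b$, $\xi_a^*t_{ab}\xi_b$. The vectors $s^{-1/2}\xi_ap$ are then
orthonormal. Define $\chi$ by the same formula as $\psi$, with these vectors
replacing the $\xi_a$. Then $\chi(t)=\psi(t)$, $\|\chi\|=\|\psi\|$ and
$\|\chi^e\|=\|\psi^e\|$. For $q$ we take the join of the range projections of
the elements $\xi_ap$, whose trace is at most $rs$.

Now let $Y=M$, and let $\psi$ be a finite sum of elementary tensors of normal
functionals. Choose $d\ge2$ with $1/d<\delta$, take $p_k$ as in \eqref{eq2.1},
and put $\chi_k=d\,\psi(p_k\cdot p_k)$. Then $\chi_k(t)\to\psi(t)$. In a
suitable normal representation, $\psi=\langle\,\cdot\,\xi,\eta\rangle$ with
$\|\xi\|\|\eta\|=\|\psi\|$, and so
\[
\limsup_k\|\chi_k\|\le\lim_kd\,\|p_k\xi\|\|p_k\eta\|=\|\psi\|.
\]
In the same way, $\limsup_k\|\chi_k^e\|\le\|\psi^e\|$. This is uniform for
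$\|e\|\le1$, because the functionals $\psi^e$ lie in a compact set and the maps
$\omega\mapsto d\,\omega(p_k\cdot p_k)$ have norm at most $d$. Take
$\chi=\chi_k$ and $q=p_k$ for a large $k$.
\end{proof}

\begin{lem}\label{lem3.2}
For each bounded linear map $T\colon M\to W$ there is a contraction $x\in M$
such that
\begin{equation}\label{eq3.2}
|\psi(\rho(T))|\le\|\psi\|\,\Big\|T(x)-\sum_{i=1}^re_i\otimes y_i\Big\|
+\sum_{i=1}^r\|\psi^{e_i}\|\|y_i\|
\end{equation}
for all $\psi\in V_*$, $r\ge1$, $e_i\in B(K)$ and $y_i\in Y$.
\end{lem}

\begin{proof}
Write $t=\rho(T)$. If $\chi$ and $q$ are as in Lemma \ref{lem3.1}, then
\eqref{eq2.3} gives
\[
\chi(t)=\chi(qt)=\lim_{k\to\cl U}\int\chi(u^*T^\circ(uq))\,d\nu_k(u).
\]
Hence $|\chi(u^*T^\circ(uq))|>|\psi(t)|-\delta$ for some unitary $u\in M$. The
functional $\chi(u^*\,\cdot\,)$ again satisfies \eqref{eq3.1}, and $uq$ is
supported on both sides by $q\vee uqu^*$, which has trace less than $2\delta$.

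List $\cl D$ as $\psi_1,\psi_2,\dots$, repeating each member infinitely often.
By the preceding paragraph, for any choice of $0<\delta_j<1/j$ we can find
$\chi_j\in V_*$, a projection $s_j\in M$ with $\tau(s_j)<2\delta_j$, and a
contraction $a_j\in s_jMs_j$, such that \eqref{eq3.1} holds for
$\chi_j,\psi_j,\delta_j$ and
\[
|\chi_j(T^\circ(a_j))|>|\psi_j(t)|-1/j.
\]
Since $\chi_j\circ T^\circ$ is normal, there is $\gamma_j>0$ so that this strict
inequality persists when $a_j$ is replaced by $(I-f)a_j(I-f)$, for any
projection $f$ with $\tau(f)\le\gamma_j$. We make these choices inductively,
requiring that $\delta_l<2^{-l}\gamma_j$ for $j<l$. Put
\[
g_j=\bigvee_{l\ge j}s_l,\qquad f_j=g_j-g_{j+1},\qquad
\omega_j=\chi_j\circ T\in M^*.
\]
The projections $f_j$ are orthogonal, $\tau(g_{j+1})\le\gamma_j$, and
$(I-g_{j+1})a_j(I-g_{j+1})=f_ja_jf_j$. As $z$ is central,
$\chi_j(T^\circ(f_ja_jf_j))=\lim_\lambda\omega_j(f_ja_je_\lambda f_j)$. Thus
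there are contractions $x_j\in f_jMf_j$ with
\begin{equation}\label{eq3.3}
|\omega_j(x_j)|>|\psi_j(t)|-1/j.
\end{equation}

The $\omega_j$ need not be normal, so we thin out the sequence before summing.
For $S\subseteq\bb N$ let $f_S=\sum_{j\in S}f_j$, and let $\|\omega\|_S$ be the
norm of the restriction of $\omega\in M^*$ to $f_SMf_S$. For disjoint sets
$S_i$ we have $\sum_i\|\omega\|_{S_i}\le\|\omega\|$. Call $S$ \emph{large} if
each member of $\cl D$ equals $\psi_j$ for infinitely many $j\in S$. A large set
contains infinitely many disjoint large sets, and therefore contains a large
set $S'$ for which $\|\omega\|_{S'}$ is as small as we wish.

Starting from $S_1=\bb N$, choose inductively $j_k\in S_k$ with
$\psi_{j_k}=\psi_k$, and a large set $S_{k+1}\subseteq S_k\cap(j_k,\infty)$ with
$\|\omega_{j_k}\|_{S_{k+1}}<1/k$. Then choose signs $\varepsilon_k$ in
succession so that
\[
\Big|\omega_{j_k}\Big(\sum_{l\le k}\varepsilon_lx_{j_l}\Big)\Big|
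\ge|\omega_{j_k}(x_{j_k})|.
\]
The strongly convergent sum $x=\sum_k\varepsilon_kx_{j_k}$ is a contraction, and
the sum of its terms after the $k$th lies in the unit ball of
$f_{S_{k+1}}Mf_{S_{k+1}}$. Since $j_k\ge k$, \eqref{eq3.3} gives
\[
|\psi_k(t)|-\frac2k\le|\chi_{j_k}(T(x))|
\le\|\chi_{j_k}\|\,\Big\|T(x)-\sum_ie_i\otimes y_i\Big\|
+\sum_i\|\chi_{j_k}^{e_i}\|\|y_i\|.
\]
For $\psi\in\cl D$, let $k\to\infty$ through the indices with $\psi_k=\psi$.
Then \eqref{eq3.1} yields \eqref{eq3.2}. Both sides of \eqref{eq3.2} are norm
continuous in $\psi$, so it holds on $V_*$.
\end{proof}

\begin{pro}\label{pro3.3}
If $T\colon M\to X$ is a bounded linear map, then $\rho(T)\in X$.
\end{pro}

\begin{proof}
Take $x$ from Lemma \ref{lem3.2}. If $E_0\subseteq E$ is finite dimensional, then
$E_0\otimes Y$ is ultraweakly closed in $V$, so distances to it are computed by
the normal functionals which annihilate it. For these, $\psi^e=0$ when
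$e\in E_0$. Thus \eqref{eq3.2} gives
\[
\dist(\rho(T),E_0\otimes Y)\le\dist(T(x),E_0\otimes Y).
\]
The element $x$ does not depend on $E_0$, and $T(x)\in E\otimes Y$, so the right
side can be made arbitrarily small. Hence $\rho(T)\in(E\otimes Y)\cap W$.
\end{proof}

\section{The K\"unneth formula}\label{sec4}

Let $B\subseteq B(K)$ be a norm closed algebra containing $I$, not necessarily
self-adjoint, and let $E\subseteq B(K)$ be a norm closed $B$-bimodule. We keep
the two cases of Section \ref{sec3}. Then $X$ is a bimodule over
$A=B\otimes M$, and all cochains below are on $A$ with values in $X$ unless
otherwise stated.

Call a cochain \emph{$j$-normalized} if it vanishes whenever one of its first
$j$ arguments lies in $M$. This is no condition for $j=0$. For
$b=(b_1,\dots,b_j)\in B^j$, we write $\phi_b$ for the cochain obtained from
$\phi$ by fixing its first $j$ arguments to be $b$. The letter $y$ will stand
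for a list of remaining arguments, possibly empty.

\begin{lem}\label{lem4.1}
Let $\phi$ be a $j$-normalized cochain of degree at least $j$. Then
$\partial\phi$ is $j$-normalized if and only if
\begin{equation}\label{eq4.1}
\phi(b_1m_1,\dots,b_jm_j,y)=m_1\cdots m_j\,\phi_b(y),\qquad
b_i\in B,\ m_i\in M.
\end{equation}
In that case
\begin{equation}\label{eq4.2}
\partial\phi(b_1,\dots,b_j,m,y)=(-1)^j\,\partial(\phi_b)(m,y),\qquad m\in M.
\end{equation}
\end{lem}

\begin{proof}
There is nothing to prove for $j=0$. If $m\in M$ is placed in one of the first
$j$ positions of $\partial\phi$, only the two terms in which $m$ is used as a
multiplier survive. Thus $\partial\phi$ is $j$-normalized precisely when
\[
\phi(ma_1,\dots)=m\phi(a_1,\dots),\qquad
\phi(\dots,a_im,a_{i+1},\dots)=\phi(\dots,a_i,ma_{i+1},\dots)
\]
for $1\le i<j$. Since $B$ and $M$ commute and their products span a dense
subspace of $A$, these relations are equivalent to \eqref{eq4.1}. On the left of
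\eqref{eq4.2} the first $j$ terms vanish, having $m$ in position $j$. The next
is $(-1)^jm\phi_b(y)$ by \eqref{eq4.1}, and the rest agree with those on the
right.
\end{proof}

\begin{lem}\label{lem4.2}
Let $0\le j<n$, and let $\phi$ be a $j$-normalized $n$-cochain for which
$\partial\phi$ is $(j+1)$-normalized. Then there is an $(n-1)$-cochain $\xi$ such
that $\|\xi\|\le\|\phi\|$ and $\phi-(-1)^j\partial\xi$ is $(j+1)$-normalized.
\end{lem}

\begin{proof}
With the first $j$ variables in the algebraic tensor product, define
\begin{equation}\label{eq4.3}
\xi(b_1m_1,\dots,b_jm_j,y)=m_1\cdots m_j\,\rho\big(u\mapsto\phi_b(u,y)\big),
\qquad y\in A^{n-j-1}.
\end{equation}
The values lie in $X$ by Proposition \ref{pro3.3}. For $j=0$ the norm estimate is
clear. For $j\ge1$, \eqref{eq2.2} and \eqref{eq4.1} give
\[
\xi(a_1,\dots,a_j,y)=\lim_{k\to\cl U}\int\lim_\lambda
\phi(a_1,\dots,a_{j-1},a_ju^*,ue_\lambda,y)\,d\nu_k(u),
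\]
first for elementary tensors $a_i$ and then for their finite sums. So $\xi$
extends to $A^{n-1}$ with $\|\xi\|\le\|\phi\|$.

By \eqref{eq4.3}, $\xi$ is $j$-normalized and satisfies \eqref{eq4.1}. Lemma
\ref{lem4.1} shows that $\partial\xi$ is $j$-normalized, and hence that
$\phi'=\phi-(-1)^j\partial\xi$ is $j$-normalized and satisfies \eqref{eq4.1}. It
remains to prove that $\phi'_b(m,y)=0$ for $m\in M$.

For $u,m\in M$, the hypothesis on $\partial\phi$ and \eqref{eq4.2} give
\[
0=\partial(\phi_b)(u,m,y)=u\phi_b(m,y)-\phi_b(um,y)+\cdots,
\]
where in every omitted term $u$ occurs only as the first argument of $\phi_b$.
Apply $\rho$ in the variable $u$. By \eqref{eq2.3}, the result is
\[
0=\phi_b(m,y)-\partial(\xi_b)(m,y).
\]
By \eqref{eq4.2} for $\xi$, the right side is $\phi'_b(m,y)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm4.3}
Let $M$ be a type {\rm II}$_1$ von Neumann algebra with separable predual and
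center $Z$, and let $K$ be a separable Hilbert space. Let $B\subseteq B(K)$ be a
norm closed algebra containing $I$, and let $E\subseteq B(K)$ be a norm closed
$B$-bimodule. Then
\begin{equation}\label{eq4.4}
H^n(B\otimes M,E\otimes_FM)\cong H^n_{cb}(B,E\otimes Z),\qquad n\ge1.
\end{equation}
If $E$ has the CBAP or $M$ has property $\Gamma$, then also
\begin{equation}\label{eq4.5}
H^n(B\otimes M,E\otimes M)\cong H^n_{cb}(B,E\otimes Z),\qquad n\ge1.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem2.1}(i), it suffices to compute $H^n(A,X)$ in our two cases. Let
$\cl N^n$ consist of the $n$-normalized $n$-cochains whose coboundaries are
$(n+1)$-normalized. These spaces form a subcomplex. Applying Lemma \ref{lem4.2}
for $j=0,\dots,n-1$ shows that every $n$-cochain whose coboundary lies in
$\cl N^{n+1}$ differs by a coboundary from a member of $\cl N^n$. Used for
cocycles, this proves that $H^n(\cl N)\to H^n(A,X)$ is surjective. Used for the
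primitives of a member of $\cl N^n$, it proves injectivity.

Let $\phi\in\cl N^n$, and let $\theta$ be its restriction to $B^n$. By
\eqref{eq4.2} with $j=n$, the values of $\theta$ commute with $M$, and so lie in
$E\otimes Z$ by Lemma \ref{lem2.1}(ii). Also
\begin{equation}\label{eq4.6}
\phi(b_1m_1,\dots,b_nm_n)=\theta(b_1,\dots,b_n)\,m_1\cdots m_n.
\end{equation}
For each $d$, the algebra $M$ contains a unital copy of $\bb M_d$, and the
restriction of $\phi$ to $B\otimes\bb M_d$ is the $d$th amplification of
$\theta$. Hence $\|\theta\|_{cb}\le\|\phi\|$.

Conversely, let $\theta\colon B^n\to E\otimes Z$ be completely bounded and vanish
when any argument is $I$. The formula
\[
(b_1\otimes m_1,\dots,b_n\otimes m_n)\mapsto
\theta(b_1,\dots,b_n)\otimes m_1\cdots m_n
\]
defines a map $A^n\to E\otimes Z\otimes M$ of norm at most $\|\theta\|_{cb}$. To
see this, compress each $m_i$ by a finite rank projection on $H$, which gives an
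amplification of $\theta$, and let the projections increase to $I$. Since $Z$ is
abelian, multiplication $Z\otimes M\to M$ is a $*$-homomorphism. Composing with
it shows that \eqref{eq4.6} defines a bounded cochain with values in
$E\otimes M$, and this lies in $\cl N^n$ by Lemma \ref{lem4.1}.

Restriction to $B$ therefore identifies $\cl N$ with the complex of completely
bounded cochains into $E\otimes Z$ which vanish when an argument is $I$. This
complex computes $H^n_{cb}(B,E\otimes Z)$, by the usual normalization: repeat
Lemma \ref{lem4.2} with $\bb CI$ in place of $M$ and $\rho(T)=T(I)$.
\end{proof}

\begin{rem}\label{rem4.4}
Taking $B=\bb CI$ gives $H^n(M,E\otimes M)=0$ for $n\ge1$ under the hypotheses of
\eqref{eq4.5}. By \eqref{eq2.3}, a primitive of a cocycle $\phi$ is
$y\mapsto\rho(\phi(\,\cdot\,,y))$, and \eqref{eq2.2} shows that it is completely
bounded if $\phi$ is. For $E=C(\Omega)$, with $\Omega$ compact and metrizable,
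this says that a point-norm continuous family of cocycles $M^n\to M$ has a
point-norm continuous family of primitives.\hfill$\square$
\end{rem}

\section{Vanishing theorems}\label{sec5}

To apply Theorem \ref{thm4.3} to simple $C^*$-algebras we need their completely
bounded cohomology. The next lemma adapts the argument of Christensen and
Sinclair \cite{CS} to the norm topology. We claim no novelty for it, and include
the proof for completeness.

\begin{lem}\label{lem5.1}
If $B$ is a separable simple unital $C^*$-algebra, then $H^n_{cb}(B,B)=0$ for
$n\ge1$.
\end{lem}

\begin{proof}
All rows, columns and matrices here are finite, with entries in $B$, and linear
maps act on them entrywise. For a completely bounded $T\colon B\to B$ and a
column $v$ with $v^*v=I$, put $T_v(b)=\sum_iv_i^*T(v_ib)$. Then
$(T_v)_w=T_{vw}$, where $vw$ is the column $(v_iw_j)$. Let $D(T)$ be the supremum
of $\|aT(x)\|$ over contractive rows $a$ and contractive columns $x$ with $ax=0$.
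Directly from the definition,
\begin{equation}\label{eq5.1}
\begin{gathered}
D(T_v)\le D(T),\qquad \|T_v(I)-T(I)\|\le2D(T),\\
\|T(b)-bT(I)\|\le2D(T)\|b\|.
\end{gathered}
\end{equation}
We claim that $\inf_vD(T_v)=0$.

Suppose that $D(T)>c>0$, and choose $h=a_0T(x_0)$ as in the definition with
$\|h\|>c$. Let $g=(hh^*-c^2)_+\ne0$. By simplicity there are $d_1,\dots,d_r$ with
$\sum d_lg^2d_l^*=I$. Let $a_1$ be the contractive row $(d_lga_0)_l$ and let
$x=I_r\otimes x_0$. Then $a_1x=0$ and $a_1T(x)T(x)^*a_1^*\ge c^2I$, so
$a_1a_1^*$ is invertible. The row $a=(a_1a_1^*)^{-1/2}a_1$ satisfies
\[
aa^*=I,\qquad ax=0,\qquad aT(x)T(x)^*a^*\ge c^2I.
\]
Let $L(T)\le\|T\|_{cb}^2$ be the supremum of those $\kappa\ge0$ for which
$a'T(x')T(x')^*a'^*\ge\kappa I$ for some row $a'$ with $a'a'^*=I$ and some
contractive matrix $x'$. Take such $a',x',\kappa$ for the map $T_{a^*}$, with $a'$
of length $k$. The matrix $x''=[\,(I_k\otimes a^*)x',\ I_k\otimes x\,]$ is a
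contraction because $ax=0$, and
\[
a'(I_k\otimes a)T(x'')=[\,a'T_{a^*}(x'),\ a'(I_k\otimes aT(x))\,].
\]
It follows that $L(T)\ge L(T_{a^*})+c^2$. This step can be repeated only finitely
often, so $D(T_v)\le c$ for some $v$. The claim is proved.

Now let $\phi$ be a completely bounded $n$-cocycle and put
$T^y=\phi(\,\cdot\,,y)$. Using the claim and \eqref{eq5.1}, choose columns $v(k)$,
with $v(k+1)=v(k)w(k)$, so that $D(T^y_{v(k)})\to0$ for all $y$ in a countable
dense subset of $B^{n-1}$, and hence for all $y$. By \eqref{eq5.1}, the norm limit
\[
\xi(y)=\lim_k\sum_iv(k)_i^*\phi(v(k)_i,y)
\]
exists in $B$, and $T^y_{v(k)}(b)\to b\xi(y)$. Clearly
$\|\xi\|_{cb}\le\|\phi\|_{cb}$. Taking limits in
$\sum_iv(k)_i^*\,\partial\phi(v(k)_i,b,y)=0$ gives $\phi=\partial\xi$.
\end{proof}

\begin{thm}\label{thm5.2}
Let $M$ be a type {\rm II}$_1$ von Neumann algebra with separable predual. Then
\[
H^n(B\otimes M,B\otimes M)=0,\qquad n\ge1,
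\]
in each of the following cases.
\begin{itemize}
\item[\rm(i)] $M$ is a factor, and $B$ is a separable simple unital $C^*$-algebra
with the CBAP.
\item[\rm(ii)] $M$ is a factor with property $\Gamma$, and $B$ is a separable
simple unital $C^*$-algebra or a von Neumann algebra with separable predual.
\item[\rm(iii)] $M$ has property $\Gamma$, and $B$ is a type {\rm II}$_1$ von
Neumann algebra with separable predual.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq4.5}, the group is $H^n_{cb}(B,B\otimes Z)$. In (i) and (ii) we have
$Z=\bb CI$, and it vanishes by Lemma \ref{lem5.1} or by the theorem of Christensen
and Sinclair that $H^n_{cb}(B,B)=0$ for von Neumann algebras
\cite[Chapter 4]{SS}. In (iii), apply Remark \ref{rem4.4} with $B$ in place of $M$
and the nuclear algebra $Z$ in place of $E$.
\end{proof}

\begin{rem}\label{rem5.3}
By \cite{J,RT}, vanishing in degrees two and three makes each of these algebras
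stable: every associative product sufficiently close in norm to the given one is
isomorphic to it by a map close to the identity. If $M$ and $N$ are arbitrary type
II$_1$ factors with separable predual, then \eqref{eq4.4} still shows that each
cocycle on $N\otimes M$ has a primitive with values in
$N\otimes_FM$.\hfill$\square$
\end{rem}

\section{Modular maps and property $\Gamma$}\label{sec6}

In Section \ref{sec4}, complete boundedness was obtained from modularity over $M$,
using the fact that the values lie in $W$. For maps into $B(K\otimes H)$, the same
implication is proved in \cite[Lemma 2.1]{PS} when the map is normal and $M$ is
hyperfinite. We now determine when it is true for factors. The positive part uses
the method of \cite{CPSS}, and the counterexamples are built from quantum
expanders.

\begin{thm}\label{thm6.1}
Let $M$ be a type {\rm II}$_1$ factor with separable predual, and let
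$N\subseteq B(K)$ be an infinite dimensional von Neumann algebra.
\begin{itemize}
\item[\rm(i)] Every bounded normal $M$-bimodule map
$N\ovl\otimes M\to B(K\otimes H)$ is completely bounded if and only if $M$ has
property $\Gamma$.
\item[\rm(ii)] There is always a bounded $M$-bimodule map
$N\ovl\otimes M\to B(K\otimes H)$ which is not completely bounded.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $M$ has property $\Gamma$ and that $\phi$ is normal and modular. Take
a contraction $[x_{ab}]\in\bb M_d(N\ovl\otimes M)$, unit vectors
$(\xi_b),(\eta_a)\in(K\otimes H)^d$, and $p_k$ as in \eqref{eq2.1}. For each $k$
choose $v_1,\dots,v_d\in M$ with $v_a^*v_b=\delta_{ab}p_k$. Testing $\phi$ on the
contraction $\sum v_ax_{ab}v_b^*$ and the vectors $\sum v_b\xi_b$ and
$\sum v_a\eta_a$ gives
\[
\Big|\sum_{a,b}\langle\phi(p_kx_{ab}p_k)\xi_b,\eta_a\rangle\Big|
\le\|\phi\|\Big(\sum_b\|p_k\xi_b\|^2\Big)^{1/2}
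\Big(\sum_a\|p_k\eta_a\|^2\Big)^{1/2}.
\]
Letting $k\to\infty$ shows that $\|\phi\|_{cb}=\|\phi\|$.

For the counterexamples, fix $d$ and let $P=\bb M_d(M)$, with trace normalized by
$\Tr(I)=d$. Identify $H^d$ with the first row $e_{11}L^2(P,\Tr)$. For unitaries
$u_1,\dots,u_r\in P$, define an $M$-bimodule map
$\phi\colon\bb C^r\otimes M\to B(H^d)$ by
\[
\phi(x_1,\dots,x_r)\xi=\frac1r\sum_{i=1}^rx_i\xi u_i^*.
\]
Its $d$th amplification takes the unitary $(u_1,\dots,u_r)$ to the operator
$\Phi(\zeta)=r^{-1}\sum u_i\zeta u_i^*$ on $L^2(P,\Tr)$, which fixes $I$. Thus
$\|\phi\|_{cb}\ge1$.

Let $\xi=va$ and $\eta=wb$ be the polar decompositions of unit vectors in $H^d$.
The supports of $a$ and $b$ have trace at most $1$, so $\Tr a\le1$ and
$\Tr b\le1$. For contractions $x_i$, H\"older's inequality gives
\[
|\Tr(\eta^*x_i\xi u_i^*)|
\le\|b^{1/2}w^*x_iva^{1/2}\|_2\,\|a^{1/2}u_i^*b^{1/2}\|_2
\le\Tr(u_iau_i^*b)^{1/2},
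\]
and consequently
\begin{equation}\label{eq6.1}
|\langle\phi(x_1,\dots,x_r)\xi,\eta\rangle|^2\le\Tr(\Phi(a)b).
\end{equation}

If $M$ does not have property $\Gamma$, then neither does $P$. By
\cite[Theorem 2.1]{Co}, some finite average of inner automorphisms of $P$ has norm
less than $1$ on $L^2(P)\ominus\bb CI$. Taking a power, we may choose the $u_i$ so
that $\Phi$ has norm at most $1/d$ there. The right side of \eqref{eq6.1} is then at
most $2/d$. We obtain a normal modular map $\phi^{(d)}$ on
$\ell^\infty\ovl\otimes M$, depending on finitely many coordinates, with
\begin{equation}\label{eq6.2}
\|\phi^{(d)}\|\le(2/d)^{1/2},\qquad\|\phi^{(d)}\|_{cb}\ge1.
\end{equation}

For arbitrary $M$, Dixmier's averaging theorem and separability give a sequence of
such tuples whose averages satisfy $\Phi_k(a)\to d^{-1}\Tr(a)I$ for all
$a\in L^2(P)$. Place these tuples on disjoint blocks of coordinates of
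$\ell^\infty$, and let $\phi^{(d)}$ be the point-ultraweak limit along $\cl U$ of the
corresponding maps. By \eqref{eq6.1}, $\|\phi^{(d)}\|\le d^{-1/2}$. Its $d$th
amplification, evaluated at the unitary formed from all the tuples, still fixes
$I$. So \eqref{eq6.2} holds again.

In both cases, $\bigoplus_d\sqrt d\,\phi^{(d)}$ is a bounded modular map on
$\ell^\infty\ovl\otimes M$ which is not completely bounded, and in the first case it
is normal. Its values act on $\bigoplus_dH^d$, which is unitarily equivalent to
$K\otimes H$ as an $M$-module. Finally, $N$ contains a copy of $\ell^\infty$ which is
the range of a normal completely contractive projection $\bb E$. Composition with
$\bb E\otimes\id$ gives the required maps on $N\ovl\otimes M$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A} C. A. Akemann, The dual space of an operator algebra,
\emph{Trans. Amer. Math. Soc.} 126 (1967), 286--302.

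\bibitem{AJ} C. A. Akemann and B. E. Johnson, Derivations of non-separable
$C^*$-algebras, \emph{J. Funct. Anal.} 33 (1979), 311--331.

\bibitem{CPSS} E. Christensen, F. Pop, A. M. Sinclair and R. R. Smith, Hochschild
cohomology of factors with property $\Gamma$, \emph{Ann. of Math.} 158 (2003),
635--659.

\bibitem{CS} E. Christensen and A. M. Sinclair, Module mappings into von Neumann
algebras and injectivity, \emph{Proc. London Math. Soc.} 71 (1995), 618--640.

\bibitem{Co} A. Connes, Classification of injective factors, \emph{Ann. of Math.}
104 (1976), 73--115.

\bibitem{DH} J. De Canni\`ere and U. Haagerup, Multipliers of the Fourier algebras of
some simple Lie groups and their discrete subgroups, \emph{Amer. J. Math.} 107
(1985), 455--500.

\bibitem{D} J. Dixmier, Quelques propri\'et\'es des suites centrales dans les facteurs
de type II$_1$, \emph{Invent. Math.} 7 (1969), 215--225.

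\bibitem{J} B. E. Johnson, Perturbations of Banach algebras, \emph{Proc. London Math.
Soc.} 34 (1977), 439--458.

\bibitem{JP} B. E. Johnson and S. K. Parrott, Operators commuting with a von Neumann
algebra modulo the set of compact operators, \emph{J. Funct. Anal.} 11 (1972),
39--61.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, Cohomology of operator algebras I, II,
\emph{Acta Math.} 126 (1971), 227--243; \emph{Ark. Mat.} 9 (1971), 55--63.

\bibitem{O} OpenAI, Vanishing of higher bounded Hochschild cohomology, preprint,
September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{PS} F. Pop and R. R. Smith, Vanishing of second cohomology for tensor
products of type II$_1$ von Neumann algebras, arXiv:0907.3244.

\bibitem{RT} I. Raeburn and J. L. Taylor, Hochschild cohomology and perturbations of
Banach algebras, \emph{J. Funct. Anal.} 25 (1977), 258--266.

\bibitem{Sa} S. Sakai, Derivations of simple $C^*$-algebras, \emph{J. Funct. Anal.} 2
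(1968), 202--206.

\bibitem{SS} A. M. Sinclair and R. R. Smith, \emph{Hochschild Cohomology of von
Neumann Algebras}, Cambridge University Press, 1995.

\end{thebibliography}
\end{document}
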